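\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DN}{\Delta_p^{\mathrm{N}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of asymptotic gradient regularity]{A short proof of asymptotic gradient regularity for degenerate or singular parabolic normalized $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{parabolic normalized $p$-Laplacian; Ishii--Lions method; improvement of flatness}
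\subjclass[2020]{35K55, 35D40, 35B65}

\begin{abstract}
Wang, Zhang and Jiang recently proved that, for each $\alpha\in(0,1)$, bounded viscosity solutions of
\[
 u_t-|Du|^\gamma\DN u=f\in C^0\cap L^\infty
\]
are locally of class $C^{1+\alpha,\frac{1+\alpha}{2}}$ when $|p-2|+|\gamma|\le\eps(n,\alpha)$. We give a short proof which relies only on the theorem of sums and the heat kernel. It has a single iteration and no compactness argument, and it separates neither small from large gradients nor the two signs of $\gamma$. It also shows that one may take $\eps=(c(1-\alpha))^{40/(1-\alpha)}$ with $c=c(n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the interior gradient regularity for
\begin{equation}\label{eq:main}
 u_t-|Du|^\gamma\DN u=f\quad\text{in }Q_1.
\end{equation}
Here $\gamma>-1$, $p>1$, the source $f$ is bounded and continuous, and the normalized $p$-Laplacian is
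\[
 \DN u:=\Delta u+(p-2)\Big\langle D^2u\frac{Du}{|Du|},\frac{Du}{|Du|}\Big\rangle .
\]
The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation, and $(p,\gamma)=(2,0)$ gives the heat equation. However small $\gamma\ne0$ is, the factor $|Du|^\gamma$ is far from $1$ near critical points, so \eqref{eq:main} is not a uniformly parabolic perturbation of the heat equation.

For $f=0$, the H\"older continuity of $Du$ with some exponent is due to Jin--Silvestre \cite{JS17} when $\gamma=0$, and to Imbert--Jin--Silvestre \cite{IJS19} in general. Bounded sources were treated by Attouchi--Parviainen \cite{AP18} for $\gamma=0$, by Attouchi \cite{A20} for $\gamma>0$, and by Attouchi--Ruosteenoja \cite{AR20} for $\gamma<0$. Andrade--Santos \cite{AS22} showed that for $\gamma=0$ the exponent tends to $1$ as $p\to2$, and asked about small $\gamma\neq0$. Their question was settled by Wang--Zhang--Jiang \cite[Theorem~1.1]{WZJ26}. Our aim is to give a simpler proof of that theorem, in the following form.

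\begin{theorem}\label{thm:main}
There is $c=c(n)\in(0,1)$ with the following property. Let $\alpha\in(0,1)$ and
\[
 |p-2|+|\gamma|\le\eps:=\big(c(1-\alpha)\big)^{\frac{40}{1-\alpha}} .
\]
If $f\in C^0(Q_1)\cap L^\infty(Q_1)$ and $u\in C^0(Q_1)$ is a bounded viscosity solution of \eqref{eq:main}, then $u\in C^{1+\alpha,\frac{1+\alpha}{2}}(Q_{1/2})$ and
\[
 \|u\|_{C^{1+\alpha,\frac{1+\alpha}{2}}(Q_{1/2})}
 \le C(n,\alpha)\big(1+\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}\big)^5 .
\]
\end{theorem}

\begin{remark}
The regularity statement is that of \cite{WZJ26}. The explicit forms of $\eps$ and of the bound are by-products of the present proof, and we have not tried to optimize them.
\end{remark}

The proof in \cite{WZJ26} uses the method of alternatives, as do \cite{A20,AR20}. A first iteration, based on compactness, runs while the normalized slope stays bounded. If it stops, a Lipschitz estimate keeps the gradient away from zero, and a second compactness argument starts a second iteration. The two regimes are then glued together, in a way that depends on the sign of $\gamma$. Along the way one needs the space and time estimates of \cite{A20}, the comparison principle for singular equations, and the Krylov--Safonov theorem. The later work of Wang \cite{W26} on fully nonlinear equations keeps the two regimes. The proof below needs none of these three results and has only one regime.

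\subsection{Ideas of proof of Theorem~\ref{thm:main}}

Suppose that a solution lies within distance $1$ of a plane of slope $q$. We measure time in units of $(1+|q|)^{-\gamma}$ and prove an improvement of flatness that holds for \emph{every} $q\in\R^n$. The iteration then never has to stop. This is the scheme of Imbert--Silvestre \cite{IS13} for degenerate elliptic equations, combined with intrinsic scaling \cite{D93}. An equivalent normalization of the operator, together with Ishii--Lions estimates for it, appears in the work of Lee--Lian--Yun--Zhang \cite{LLYZ25}, where it is used within a two-regime argument. Three points need attention.

\begin{enumerate}[label=\roman*)]
\item We need a spatial H\"older estimate which is uniform in $q$. In the Ishii--Lions method \cite{IL90}, the danger is that the slope of the modulus of continuity cancels $q$. We use the minimum of two square-root moduli, arranged so that the slope jumps over all values close to $|q|$ (Lemma~\ref{lem:holder}). The matrix inequality is then exploited by the usual coupling by reflection; cf.\ \cite{PP13}.

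\item We compare the solution directly with smooth caloric functions (Lemma~\ref{lem:comparison}). Critical points are handled by the penalty $|x-y|^4$. This is a classical device for singular equations \cite{BG95,JLM01}, and quartic tests also serve in \cite{W26} to identify the limit equation; see \cite{KL26} for related quantitative stability estimates. Here we add the constraint $|x-y|\le\sqrt\eps$. If the constraint is active, the gradient is bounded below. If it is not, the diffusion is negligible. Two explicit caloric functions then trap the solution (Lemma~\ref{lem:onestep}).

\item The unit of time changes with the slope, but by a factor of at most $4$ at each step. We pay for this by asking for the decay $(\rho/2)^{1+\alpha}$ in place of $\rho^{1+\alpha}$. The iteration then gives the required estimate directly on standard parabolic cylinders (Proposition~\ref{prop:iteration}).
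\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects what we need about viscosity solutions and scaling. The two estimates that are uniform in the slope are proved in Section~\ref{sec:uniform}. They yield the improvement of flatness in Section~\ref{sec:onestep}, which is iterated in Section~\ref{sec:iteration}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection{Notation}
\begin{itemize}
\item $Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0]$ and $Q_r:=Q_r(0,0)$. The parabolic boundary is denoted by $\partial_{\mathrm{par}}$.
\item Affine functions depend on $x$ only. An affine function bounded by $m$ on a ball of radius $r$ has slope at most $m/r$.
\item $\widehat\xi:=\xi/|\xi|$, and $\|X\|$ is the operator norm of a matrix $X$.
\item The norm of $u$ in $C^{1+\alpha,\frac{1+\alpha}2}(Q)$ is
\[
 \sup|u|+\sup|Du|
 +\sup\frac{|Du(x,t)-Du(y,s)|}{|x-y|^\alpha+|t-s|^{\alpha/2}}
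 +\sup\frac{|u(x,t)-u(x,s)|}{|t-s|^{(1+\alpha)/2}},
\]
all points being taken in $Q$.
\item Before Section~\ref{sec:proof}, the letter $C$ stands for constants depending only on $n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

From now on $|p-2|+|\gamma|\le\eps\le\frac1{16}$. For a parameter $\mu\ge1$ we consider
\begin{equation}\label{eq:mu}
 v_t-\mu^{-\gamma}|Dv|^\gamma\DN v=f\quad\text{in }Q_1 .
\end{equation}
Its diffusion term is $\tr(A(Dv)D^2v)$, where
\[
 A(\xi):=(|\xi|/\mu)^\gamma\big(\Id+(p-2)\widehat\xi\otimes\widehat\xi\,\big),\qquad\xi\neq0 .
\]
If $R\ge3$, $\eps\log R\le1$ and $R^{-1}\le s\le R$, then $|s^\gamma-1|\le2\eps\log R$ and $s^\gamma\le3$. Hence
\begin{equation}\label{eq:coeff}
 \big\|s^\gamma\big(\Id+(p-2)\widehat\xi\otimes\widehat\xi\,\big)-\Id\big\|\le5\eps\log R .
\end{equation}
We also record that $\phi(x)=|x|^4$ satisfies, for $x\ne0$,
\begin{equation}\label{eq:quartic}
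 \tr\big(A(D\phi)D^2\phi\big)=4^{1+\gamma}(n+3p-4)\,\mu^{-\gamma}|x|^{2+3\gamma}.
\end{equation}

\subsection{Viscosity solutions}
Solutions are understood as in \cite{WZJ26}, that is, by means of the admissible test functions of Ohnuma--Sato \cite{OS97}; see \cite[Section~5]{IJS19}. A $C^2$ function $\phi$ is admissible if, near each point $z_0=(x_0,t_0)$ with $D\phi(z_0)=0$,
\[
 |\phi(x,t)-\phi(z_0)-\phi_t(z_0)(t-t_0)|\le\psi(|x-x_0|)+o(|t-t_0|).
\]
Here $\psi\in C^2([0,\infty))$ satisfies $\psi(0)=\psi'(0)=\psi''(0)=0$ and $\psi''>0$ on $(0,\infty)$, and the diffusion term of $\psi(|x|)$ tends to $0$ as $x\to0$. The viscosity inequalities are imposed for admissible tests, the diffusion term being read as $0$ where $D\phi=0$.

We use only the following two properties of a solution $v$ of \eqref{eq:mu}, and the same properties of $-v$, which solves \eqref{eq:mu} with source $-f$. Let $\phi\in C^2$, and let $v-\phi$ have a local maximum at $z_0=(x_0,t_0)\in B_1\times(-1,0)$.
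\begin{enumerate}[label=(V\arabic*)]
\item If $D\phi(z_0)\ne0$, then $\phi_t\le\tr(A(D\phi)D^2\phi)+f$ at $z_0$.
\item If $\phi(x,t)=|x-x_0|^4+g(t)$, then $\phi_t\le f$ at $z_0$.
\end{enumerate}
Indeed, both tests are admissible near $z_0$, the second one by \eqref{eq:quartic}. For $\gamma=0$ the paper \cite{WZJ26} uses the semicontinuous envelopes of the operator instead. Then (V1) is unchanged, and (V2) holds because $D^2\phi(z_0)=0$.

Let $\overline J{}^{2,\pm}$ denote the closed second order semijets of \cite{CIL92}, taken in all the variables $z=(x,t)$. By continuity, (V1) extends to the elements of $\overline J{}^{2,+}v(z_0)$ whose spatial gradient is not zero. The only external result we need is the theorem of sums, in the following form.

\begin{lemma}[{\cite[Theorem~3.2]{CIL92}}]\label{lem:sums}
Let $U,V$ be continuous in an open subset of $\R^{n+1}$. Suppose that $U(z)-V(z')-\Gamma(z-z')$ has a local maximum at $(\bar z,\bar z')$, where $\Gamma$ is $C^2$ near $\bar z-\bar z'$, with gradient $\nabla\Gamma$ and Hessian $\nabla^2\Gamma$ at that point. Then for each $\kappa>0$ there are symmetric matrices $\mathcal X,\mathcal Y$ such that $(\nabla\Gamma,\mathcal X)\in\overline J{}^{2,+}U(\bar z)$, $(\nabla\Gamma,\mathcal Y)\in\overline J{}^{2,-}V(\bar z')$ and
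\[
 \langle\mathcal X\zeta,\zeta\rangle-\langle\mathcal Y\zeta',\zeta'\rangle
 \le\big\langle(\nabla^2\Gamma+\kappa\,\Id)(\zeta-\zeta'),\zeta-\zeta'\big\rangle
 \quad\text{for all }\zeta,\zeta'\in\R^{n+1}.
\]
\end{lemma}

The cited theorem has $2\kappa'(\nabla^2\Gamma)^2$ in place of $\kappa\,\Id$, with $\kappa'>0$ arbitrary, so it suffices to take $\kappa'$ small.

\subsection{Scaling properties}
Let $v$ solve \eqref{eq:mu}. Given $r,\lambda>0$ and $\widetilde\mu\ge1$, put
\begin{equation}\label{eq:scaling}
 \widetilde v(x,t):=\frac{v(x_0+rx,t_0+\tau t)}{\lambda},
 \qquad
 \tau:=r^2\Big(\frac{\lambda\widetilde\mu}{r\mu}\Big)^{-\gamma}.
\end{equation}
Where it is defined, $\widetilde v$ solves \eqref{eq:mu} with parameter $\widetilde\mu$ and with a source bounded by $\frac\tau\lambda\|f\|_{L^\infty(Q_1)}$. We use the freedom in $\widetilde\mu$ to stay in the following class.

\begin{definition}
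Let $v\in C^0(Q_1)$, and let $\ell$ be affine with slope $q\in\R^n$. The pair $(v,\ell)$ is \emph{$\eps$-normalized} if $|v-\ell|\le1$ in $Q_1$ and $v$ solves \eqref{eq:mu} with
\[
 \mu=1+|q|,\qquad |p-2|+|\gamma|\le\eps,\qquad\|f\|_{L^\infty(Q_1)}\le\eps .
\]
For such a pair we always write $w:=v-\ell$.
\end{definition}

Note that $(-v,-\ell)$ is then $\eps$-normalized too.

\section{Estimates uniform in the slope}\label{sec:uniform}

We first control the oscillation of $w$ on time slices.

\begin{lemma}\label{lem:holder}
There is $\eps_0=\eps_0(n)\in(0,\frac1{16}]$ such that every $\eps$-normalized pair with $\eps\le\eps_0$ satisfies
\[
 |w(x,t)-w(y,t)|\le C|x-y|^{1/2}
 \quad\text{for }x,y\in\overline B_{1/2},\ -\tfrac14\le t<0 .
\]
\end{lemma}

\begin{proof}
For a large $L=L(n)\ge204$, to be fixed at the end, let
\[
 \varphi_1(d):=8L\sqrt d,\qquad
 \varphi_2(d):=2L\sqrt d+\frac{12L^2}{\mu},\qquad
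 \varphi:=\min\{\varphi_1,\varphi_2\}.
\]
Since $\varphi\le\varphi_1$, it is enough to rule out that
\[
 m:=w(x_0,t_0)-w(y_0,t_0)-\varphi(|x_0-y_0|)>0
\]
for some $x_0,y_0\in\overline B_{1/2}$ and $t_0\in[-\frac14,0)$. Suppose that this happens.

\medskip\noindent\textit{Step 1. Doubling the variables.}
Choose a smooth $\eta\ge0$ on $\R$ with $\eta(t_0)=0$, $\eta'\ge-10$, and $\eta\ge2$ outside $(-\frac12,\frac{t_0}2)$. On $Q_1\times Q_1$ consider
\[
 \Phi:=w(x,t)-w(y,s)-\varphi(|x-y|)-N(t-s)^2-32|x-x_0|^2-\eta(t).
\]
Then $\sup\Phi\ge m$. Where $\Phi\ge m$, each of the four penalties is less than $2$, so
\[
 |x-y|<L^{-2},\quad|t-s|<\sqrt{2/N},\quad|x-x_0|<\tfrac14,\quad-\tfrac12<t<\tfrac{t_0}2 .
\]
For large $N$ this confines $(x,t)$ and $(y,s)$ to $\overline B_{7/8}\times[-\frac34,\frac{t_0}4]$. Thus $\Phi$ attains its maximum at a pair of interior points $(\bar x,\bar t)$, $(\bar y,\bar s)$. As $w$ is uniformly continuous on this compact set and $\max\Phi\ge m$, we have $\bar x\ne\bar y$ if $N$ is large. Fix such an $N$, and write $\bar x-\bar y=d\,e$ with $|e|=1$ and $0<d<1$.

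\medskip\noindent\textit{Step 2. The slope of $\varphi$ does not cancel $q$.}
Pick $j\in\{1,2\}$ with $\varphi_j(d)=\varphi(d)$. Since $\varphi_j\ge\varphi$, our pair of points still maximizes $\Phi$ when $\varphi$ is replaced by $\varphi_j$. Let $a:=\varphi_j'(d)$. If $j=1$, then $\sqrt d\le2L/\mu$ and $a=4L/\sqrt d\ge2\mu$. If $j=2$, then $\sqrt d\ge2L/\mu$ and $a=L/\sqrt d\le\mu/2$. Either way,
\[
 a\ge L\qquad\text{and}\qquad|a-\mu|\ge\tfrac13(a+\mu).
\]
Set $\xi_2:=q+ae$ and $\xi_1:=\xi_2+64(\bar x-x_0)$. From $|q|=\mu-1$, $|\xi_1-\xi_2|\le16$ and $a\ge204$ we get
\[
 \tfrac14(a+\mu)\le|a-\mu|-17\le|\xi_i|\le4(a+\mu),\qquad i=1,2 .
\]
By \eqref{eq:coeff} with $R=4$, we may therefore write $A(\xi_i)=\nu S_i^2$, where $S_i$ is symmetric and
\begin{equation}\label{eq:nu}
 \|S_i-\Id\|\le\|S_i^2-\Id\|\le7\eps,\qquad
 \nu:=\Big(\frac{a+\mu}{\mu}\Big)^\gamma\ge(1+a)^{-1/2}.
\end{equation}

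\medskip\noindent\textit{Step 3. Conclusion.}
Apply Lemma~\ref{lem:sums} with $U=w-32|x-x_0|^2-\eta(t)$, $V=w$, $\Gamma(x,t)=\varphi_j(|x|)+Nt^2$ and $\kappa=\frac a{4d}$. The spatial block of $\nabla^2\Gamma$ is $\frac ad(\Id-\frac32e\otimes e)$. Hence the spatial blocks $X,Y$ of $\mathcal X,\mathcal Y$ satisfy, for $\zeta,\zeta'\in\R^n$,
\[
 \langle X\zeta,\zeta\rangle-\langle Y\zeta',\zeta'\rangle\le\frac ad\,P(\zeta-\zeta'),
 \qquad P(\zeta):=\tfrac54|\zeta|^2-\tfrac32(e\cdot\zeta)^2 .
\]
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_n$. Take $(\zeta,\zeta')=(S_1e,-S_2e)$ and $(\zeta,\zeta')=(S_1e_k,S_2e_k)$ for $k\ge2$, and add the results. Since $P(2e)=-1$ and $P(0)=0$, \eqref{eq:nu} gives
\begin{equation}\label{eq:trace}
 \tr(S_1^2X)-\tr(S_2^2Y)\le\frac ad(-1+C\eps)\le-\frac a2 ,
\end{equation}
provided $\eps_0$ is small. On the other hand, (V1) for $v$ and $-v$ gives
\begin{align*}
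 2N(\bar t-\bar s)+\eta'(\bar t)&\le\tr\big(A(\xi_1)(X+64\,\Id)\big)+1,\\
 2N(\bar t-\bar s)&\ge\tr\big(A(\xi_2)Y\big)-1 .
\end{align*}
Subtracting, and using \eqref{eq:trace} and $\tr S_1^2\le2n$, we find $\nu(\frac a2-128n)\le12$. By \eqref{eq:nu},
\[
 \tfrac a2-128n\le12\sqrt{1+a}.
\]
As $a\ge L$, this is false once $L=L(n)$ is large enough.
\end{proof}

Next we show that, up to a small error, $w$ obeys the comparison principle with smooth caloric functions.

\begin{lemma}\label{lem:comparison}
Let $(v,\ell)$ be $\eps$-normalized, and let $\Omega:=B_{1/2}\times(-T,0]$ with $0<T\le\frac14$. Let $h\in C^\infty(\R^n\times[-T,0])$ satisfy
\[
 h_t=\Delta h,\qquad|Dh|\le K,\qquad\|D^2h\|\le K,\qquad\text{where }1\le K\le\eps^{-1/2}.
\]
If $w\le h$ on $\partial_{\mathrm{par}}\Omega$, then $w\le h+CK\sqrt\eps$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $\sigma:=\sqrt\eps\le\frac14$. Let $\delta\ge2K\sigma$, and suppose that $w-h>2\delta$ at some $(x_0,t_0)\in\Omega$. We must show that $\delta\le CK\sigma$.

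By continuity we may assume $t_0<0$. Let $g(t):=\delta(t+T)+\kappa/|t|$, with $\kappa>0$ so small that $g(t_0)\le\delta$. On $[-T,0)$ we have $g>0$ and $g'\ge\delta$. Write $H:=h+\ell$. Since $g(t)\to\infty$ as $t\to0$, the function
\[
 \Phi(x,y,t):=v(x,t)-H(y,t)-|x-y|^4-g(t)
\]
attains its maximum over $\{|x|\le\frac12,\ |x-y|\le\sigma,\ -T\le t<0\}$ at some $(\bar x,\bar y,\bar t)$. Set
\[
 \zeta:=\bar x-\bar y,\qquad\xi:=DH(\bar y,\bar t),\qquad\text{so that }|\xi-q|\le K .
\]
Restrict $\Phi$ to $y=x-\zeta$. There $\ell(x)-\ell(y)$ is constant, so $(\bar x,\bar t)$ maximizes
\[
 w(x,t)-h(x-\zeta,t)-g(t).
\]
This function exceeds $\delta-K\sigma\ge K\sigma$ at $(x_0,t_0)$ and is at most $K\sigma$ on $\partial_{\mathrm{par}}\Omega$. Hence $|\bar x|<\frac12$ and $-T<\bar t<0$. In what follows, the derivatives of $h$ are evaluated at $(\bar y,\bar t)$.

\medskip\noindent\textit{Case 1: $|\zeta|=\sigma$.}
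Moving $y$ from $\bar y$ towards $\bar x$ cannot increase $\Phi$. Therefore $\xi\cdot\zeta\ge4\sigma^4$, and so $|\xi|\ge4\sigma^3$. Since $K\le\sigma^{-1}$,
\[
 \frac{|\xi|}\mu\le K\le\sigma^{-4},\qquad
 \frac\mu{|\xi|}\le1+\frac{1+K}{4\sigma^3}\le\sigma^{-4}.
\]
Now \eqref{eq:coeff} applies with $R=\sigma^{-4}$, because $\eps\log R\le4\sigma\le1$. It gives $\|A(\xi)-\Id\|\le20\sigma$. By (V1) for the test function $H(x-\zeta,t)+g(t)$,
\[
 \Delta h+\delta\le h_t+g'(\bar t)\le\tr\big(A(\xi)D^2h\big)+\eps\le\Delta h+20nK\sigma+\eps .
\]
Thus $\delta\le CK\sigma$.

\medskip\noindent\textit{Case 2: $|\zeta|<\sigma$.}
Now $y\mapsto H(y,\bar t)+|\bar x-y|^4$ has an interior minimum at $\bar y$. Consequently
\[
 \xi=4|\zeta|^2\zeta,\qquad h_t=\Delta h\ge-4(n+2)\sigma^2 ,
\]
and in particular $\mu\le1+|\xi|+K\le3K$. Test $v$ at $(\bar x,\bar t)$ with $|x-\bar y|^4+H(\bar y,t)+g(t)$. Using (V1) and \eqref{eq:quartic} if $\zeta\ne0$, and (V2) if $\zeta=0$, we obtain
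\[
 \delta-4(n+2)\sigma^2\le h_t+g'(\bar t)\le C\mu^{-\gamma}\sigma^{2+3\gamma}+\eps\le CK\sigma .
\]
Again $\delta\le CK\sigma$.
\end{proof}

\section{One-step improvement of flatness}\label{sec:onestep}

The two lemmas allow us to trap $w$ between two caloric functions which almost coincide near the origin.

\begin{lemma}\label{lem:onestep}
There are $\rho_0\in(0,\frac18]$ and $C_1\ge4$, depending only on $n$, such that the following holds. If $0<\rho\le\rho_0$ and $(v,\ell)$ is $\eps$-normalized with $\eps=\rho^{20}$, then some affine function $\ell'$ satisfies
\[
 \|v-\ell'\|_{L^\infty(Q_{2\rho})}\le C_1\rho^2\log(1/\rho).
\]
\end{lemma}

\begin{proof}
Let $T:=\big(512\log(1/\rho)\big)^{-1}$ and $\Omega:=B_{1/2}\times(-T,0]$. For $\rho_0$ small we have $\eps\le\eps_0$ and $8\rho^2\le T\le\frac14$. With the heat kernel $G_s(x):=(4\pi s)^{-n/2}\exp(-\frac{|x|^2}{4s})$, define
\[
 w_0^\pm(x):=\begin{cases}w(x,-T),&|x|\le\frac12,\\ \pm3,&|x|>\frac12,\end{cases}
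 \qquad
 h^\pm(\cdot,t):=G_s*w_0^\pm,\quad s:=t+T+\rho^8 .
\]
The functions $h^\pm$ are smooth and caloric for $t\ge-T$, and
\begin{equation}\label{eq:heat}
 |Dh^\pm|\le Cs^{-1/2},\qquad\|D^2h^\pm\|+|h^\pm_t|\le Cs^{-1}.
\end{equation}

We compare $w$ with $h^+$ on $\partial_{\mathrm{par}}\Omega$. If $|x|=\frac12$, then $B_{1/2}$ lies in a half-space whose boundary passes through $x$, so it carries at most half of the mass of $G_s(x-\cdot)$. Hence
\[
 h^+(x,t)\ge\tfrac32-\tfrac12\ge w(x,t).
\]
If $|x|\le\frac12$, then Lemma~\ref{lem:holder} gives $w_0^+(y)\ge w(x,-T)-C|x-y|^{1/2}$ for all $y\in\R^n$. As $\int G_s(y)|y|^{1/2}\,dy=Cs^{1/4}$, it follows that
\[
 h^+(x,-T)\ge w(x,-T)-C\rho^2 .
\]
By \eqref{eq:heat}, Lemma~\ref{lem:comparison} applies to $h^++C\rho^2$ with $K=C\rho^{-8}$, which is at most $\eps^{-1/2}=\rho^{-10}$ for $\rho_0$ small. Note that $K\sqrt\eps=C\rho^2$. Arguing in the same way for $(-v,-\ell)$, we conclude that
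\begin{equation}\label{eq:trap}
 h^--C\rho^2\le w\le h^++C\rho^2\quad\text{in }\Omega .
\end{equation}

In $Q_{2\rho}\subset\Omega$ we have $|x|\le\frac14$ and $\frac T2\le s\le2T$. There, by the choice of $T$,
\[
 0\le h^+-h^-\le6\int_{|y|>1/4}G_s(y)\,dy\le C\exp\Big(-\frac1{128s}\Big)\le C\rho^2 .
\]
Moreover, by \eqref{eq:heat} and Taylor's formula, $h^+$ differs from $\ell_0(x):=h^+(0,0)+Dh^+(0,0)\cdot x$ by at most $C\rho^2/T$ in $Q_{2\rho}$. In view of \eqref{eq:trap}, the function $\ell':=\ell+\ell_0$ has the required property.
\end{proof}

\section{The iteration}\label{sec:iteration}

Given $\alpha\in(0,1)$, we fix
\begin{equation}\label{eq:constants}
 c:=\min\Big\{\rho_0,\frac1{8C_1}\Big\},\quad
 \rho:=\big(c(1-\alpha)\big)^{\frac2{1-\alpha}},\quad
 \theta:=\Big(\frac\rho2\Big)^{1+\alpha},\quad
 \eps:=\rho^{20}.
\end{equation}
Then $\rho\le\rho_0$. Since $1\le\log(1/\rho)\le\frac2{1-\alpha}\rho^{-(1-\alpha)/2}$, we also have
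\begin{equation}\label{eq:theta}
 4\rho^2\le C_1\rho^2\log(1/\rho)\le2cC_1\rho^{1+\alpha}\le\theta\le\rho .
\end{equation}

\begin{proposition}\label{prop:iteration}
Let $(v,\ell)$ be $\eps$-normalized. For each $r\in(0,1]$ there is an affine function $\ell_r$ such that
\[
 \|v-\ell_r\|_{L^\infty(Q_r)}\le\theta^{-1}r^{1+\alpha}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:onestep} and \eqref{eq:theta} provide an affine $\ell'$, of slope $q'$, with $|v-\ell'|\le\theta$ in $Q_{2\rho}$. As $|\ell-\ell'|\le2$ in $B_{2\rho}$, we have $|q-q'|\le1/\rho$. Define
\[
 \widetilde v(x,t):=\frac{v(\rho x,\tau t)}\theta,\quad
 \widetilde\ell(x):=\frac{\ell'(\rho x)}\theta,\quad
 \tau:=\rho^2\Lambda^{-\gamma},\quad
 \Lambda:=\frac{\theta/\rho+|q'|}{1+|q|}.
\]
This is the scaling \eqref{eq:scaling} with $\widetilde\mu=1+\rho|q'|/\theta=1+|D\widetilde\ell|$.

The ratio $(1+|q'|)/(1+|q|)$ and its inverse are at most $1+1/\rho\le\rho^{-2}$, and $\rho\le\theta/\rho\le1$. Hence $\rho^3\le\Lambda\le\rho^{-2}$, and $|\gamma\log\Lambda|\le3\rho^{20}\log(1/\rho)\le1$. Together with \eqref{eq:theta}, this yields
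\begin{equation}\label{eq:tau}
 \rho^2/4\le\tau\le4\rho^2\le\theta .
\end{equation}
The upper bounds show that $|\widetilde v-\widetilde\ell|\le1$ in $Q_1$ and that the source of $\widetilde v$ is bounded by $\eps$. Thus $(\widetilde v,\widetilde\ell)$ is again $\eps$-normalized.

We may therefore repeat this step indefinitely, with time factors $\tau_1,\tau_2,\dots$ satisfying \eqref{eq:tau}. After $k\ge0$ steps, scaling back shows that $v$ is within $\theta^k$ of an affine function in
\[
 B_{\rho^k}\times(-\tau_1\cdots\tau_k,0]\supset Q_{(\rho/2)^k}.
\]
Given $r$, choose $k$ with $(\rho/2)^{k+1}<r\le(\rho/2)^k$. Then $\theta^k\le\theta^{-1}r^{1+\alpha}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to normalize $u$ and to run the standard Campanato argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the constants \eqref{eq:constants}, and $C$ may now depend on $n$ and $\alpha$. Set
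\[
 M:=2+\|u\|_{L^\infty(Q_1)}+\eps^{-1}\|f\|_{L^\infty(Q_1)},\qquad E:=\theta^{-1}M^5 .
\]

\medskip\noindent\textit{Step 1. Normalization.}
For $z_0=(x_0,t_0)\in Q_{1/2}$ let
\[
 v(x,t):=M^{-1}u\big(x_0+M^{-1}x,\,t_0+\tau t\big),\qquad\tau:=M^{-2-2\gamma}\in[M^{-4},M^{-1}].
\]
This function is defined in $Q_1$. By \eqref{eq:scaling} with $\mu=\widetilde\mu=1$, the pair $(v,0)$ is $\eps$-normalized. If $r\le M^{-2}$, then $Q_r(z_0)$ corresponds to a subset of $Q_{M^2r}$. So Proposition~\ref{prop:iteration} gives an affine function $\ell_r$ with
\begin{equation}\label{eq:campanato}
 \|u-\ell_r\|_{L^\infty(Q_r(z_0))}\le Er^{1+\alpha}.
\end{equation}
For $M^{-2}<r\le\frac12$, the same inequality holds with $\ell_r=0$.

\medskip\noindent\textit{Step 2. Tangent planes.}
By \eqref{eq:campanato}, $|\ell_r-\ell_{r/2}|\le2Er^{1+\alpha}$ in $B_{r/2}(x_0)$, so the two slopes differ by at most $4Er^\alpha$. Summing over dyadic radii and recalling that $\ell_{1/2}=0$, we see that $\ell_{2^{-k}}$ converges to an affine function $P_{z_0}$ with $|DP_{z_0}|\le CE$ and
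\begin{equation}\label{eq:tangent}
 \|u-P_{z_0}\|_{L^\infty(Q_r(z_0))}\le CEr^{1+\alpha},\qquad0<r\le\tfrac12 .
\end{equation}
Hence $Du(z_0)$ exists, $P_{z_0}(x)=u(z_0)+Du(z_0)\cdot(x-x_0)$, and $|Du(z_0)|\le CE$.

\medskip\noindent\textit{Step 3. Conclusion.}
Let $z_1=(x_1,t_1)\in Q_{1/2}$ be another point, with $t_1\le t_0$, and let $r:=|x_0-x_1|+|t_0-t_1|^{1/2}$. Suppose that $r\le\frac14$. Since $Q_r(z_1)\subset Q_{2r}(z_0)$, estimate \eqref{eq:tangent} at both points gives $|P_{z_0}-P_{z_1}|\le CEr^{1+\alpha}$ in $B_r(x_1)$. Therefore
\[
 |Du(z_0)-Du(z_1)|\le CEr^\alpha
\]
and, when $x_1=x_0$,
\[
 |u(z_0)-u(z_1)|\le CE|t_0-t_1|^{\frac{1+\alpha}2}.
\]
For $r>\frac14$ both inequalities follow from the bounds on $u$ and $Du$. Thus $\|u\|_{C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})}\le CE$, which is the asserted estimate.
\end{proof}

\end{document}
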